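\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all,cmtip]{xy}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}
\title{Factoring through blowups by counting parameters on the Rees algebra}
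\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schwede's theorem that, for a blowup $Y$ of a local ring $R$, the map from $R$ to a weakly functorial big Cohen-Macaulay algebra factors through $\RG(Y,\cO_Y)$. The proof rests on the vanishing of $\Ext$ below the length of a regular sequence, and it applies to every Noetherian local ring.
\end{abstract}

\maketitle

\section{Introduction}

Many applications of big Cohen-Macaulay algebras depend on weak functoriality, the possibility of choosing such algebras compatibly with a given ring map. This is due to Hochster and Huneke in equal characteristic \cite{HH95} and to Andr\'e in mixed characteristic \cite{And20}. The best known examples, $R^+$ in characteristic $p>0$ and its $p$-adic completion in mixed characteristic, have a further property. By work of Bhatt \cite{Bha12,Bha20}, the map from $R$ to either one factors through $\RG(Y,\cO_Y)$ whenever $Y\to\Spec R$ is proper and birational. Schwede \cite{Sch26} recently showed that weak functoriality alone forces such a factorization.

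The purpose of this note is to give an elementary proof of his theorem, in the following stronger form.

\begin{mainthm}[Theorem \ref{thm.Main}]
Let $(R,\fm)$ be a Noetherian local ring and $I$ an ideal of positive height. Put $S=R[It]$, $\fn=\fm+S_+$ and $Y=\Proj S$, and let $B_S$ be a weakly balanced big Cohen-Macaulay $S_\fn$-module. Then every $R$-linear map $R\to B_S$ factors in $D(R)$ through the natural map $R\to\RG(Y,\cO_Y)$.

In particular, let $\nu:S_\fn\to R$ be induced by projection to degree zero, and let $B_R$ be any $R$-module fitting into a commutative square of $S$-modules
\begin{equation}\label{eq.Square}
\vcenter{\xymatrix{
S_\fn\ar[r]^{\nu}\ar[d] & R\ar[d]\\
B_S\ar[r] & B_R.
}}
\end{equation}
Then $R\to B_R$ factors as $R\to\RG(Y,\cO_Y)\to B_R$.
\end{mainthm}

The Main Theorem of \cite{Sch26} is the second assertion in the case that $R$ is reduced, equidimensional and universally catenary, and that $B_S$ and $B_R$ are both balanced big Cohen-Macaulay algebras. As in that paper, the statement for all proper birational maps follows; see Corollary \ref{cor.Birational}.

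Let $n=\dim R$ and let $K$ be the fiber of $R\to\RG(Y,\cO_Y)$. The task is to show that $K\to B_R$ is zero. Schwede first proves that this map vanishes on local cohomology at every prime of $R$. He then passes from these local statements to the map itself by an induction along the Cousin complex of $B_R$. His paper also contains a second proof of that passage, due to Bhatt, using the perverse $t$-structure, and an observation of Ma that derived completion suffices when $B_R$ is $\fm$-adically complete.

We replace both steps by one $\Ext$ computation over $S_\fn$. The complex $K$ is the degree zero part of the \v{C}ech complex computing $H^*_{S_+}(S)$. If we keep \emph{all nonnegative degrees}, we get a complex $L$ of $S$-modules through which $K\to B_S$ factors. The module $H^j(L)$ has dimension at most $n-j$, while $S_\fn$ has dimension $n+1$. So $j+1$ parameters of $S_\fn$ annihilate $H^j(L)$, and they form a weakly regular sequence on $B_S$. Hence $\Ext^j(H^j(L),B_S)=0$ for every $j$, and there is no nonzero map $L\to B_S$ at all. In particular, the proof never localizes a big Cohen-Macaulay module and uses no property of $B_R$.

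\subsection{Acknowledgements}
Several ingredients come from earlier work. The description of $K$ by graded local cohomology goes back to Sancho de Salas \cite{SdS87}. Lipman \cite[Theorem 4.1]{Lip94} used his methods to relate Cohen-Macaulayness of $S$ to vanishing of cohomology on $Y$. The idea of exploiting the extra dimension of a big Cohen-Macaulay algebra over $S_\fn$ is in Ma--Schwede \cite[Proposition 3.7]{MS21}, and is used again in \cite{RVS24,Sch26}. Lemma \ref{lem.Dimension} extends to $L$ the bound for $K$ given in \cite[Section 3]{Sch26}. Lemma \ref{lem.Rees} is a classical argument of Rees, and its use here is an elementary form of the orthogonality in the perverse $t$-structure, the setting of Bhatt's proof. What we add is the passage from $K$ to $L$, which turns the theorem into the vanishing of a whole $\Hom$ group. No result of \cite{Sch26} is used below.

\section{Preliminaries}

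Rings are commutative, and complexes are indexed cohomologically. An ideal has \emph{positive height} if it lies in no minimal prime; the unit ideal is allowed. The dimension of a module is that of its support, with $\dim 0=-\infty$.

\subsection{Big Cohen-Macaulay modules}

\begin{definition}
A module $B$ over a Noetherian local ring $A$ is \emph{weakly balanced big Cohen-Macaulay} if, for every system of parameters $x_1,\dots,x_d$ of $A$ and every $i$, multiplication by $x_i$ is injective on $B/(x_1,\dots,x_{i-1})B$.
\end{definition}

Balanced big Cohen-Macaulay modules and algebras satisfy this condition by definition. We need only the following consequence of it; compare \cite[Theorems 16.6 and 17.1]{Mat86}.

\begin{lemma}\label{lem.Rees}
Let $A$ be a Noetherian local ring, $B$ a weakly balanced big Cohen-Macaulay $A$-module and $M$ a finitely generated $A$-module. Then $\Ext^j_A(M,B)=0$ for $j<\dim A-\dim M$.
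\end{lemma}

\begin{proof}
We may assume $M\neq0$. Put $c=\dim A-\dim M$. Then $\Ann M$ contains the first $c$ elements $x_1,\dots,x_c$ of a system of parameters. Indeed, given $x_1,\dots,x_i$ with $i<c$, the ideal $\Ann M$ lies in none of the finitely many primes $P\supseteq(x_1,\dots,x_i)$ with $\dim A/P=\dim A-i$, and we choose $x_{i+1}\in\Ann M$ outside all of them.

With $B_i=B/(x_1,\dots,x_i)B$, we have exact sequences
\[
0\to B_{i-1}\xrightarrow{x_i}B_{i-1}\to B_i\to0 .
\]
Since $x_i$ kills $M$, the connecting maps $\Ext_A^{k-1}(M,B_i)\to\Ext_A^k(M,B_{i-1})$ are surjective. Thus $\Ext^j_A(M,B)$ is a quotient of $\Ext_A^{j-c}(M,B_c)$, which is zero for $j<c$.
\end{proof}

\subsection{Graded local cohomology}\label{subsec.Graded}

Let $R$ be a Noetherian ring, $I$ an ideal and $S=R[It]$. The graded modules $H^j_{S_+}(S)$ are computed by the extended \v{C}ech complex on any homogeneous elements generating $S_+$ up to radical. We use two further textbook facts.
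\begin{enumerate}
\item[(a)] Each graded piece $H^j_{S_+}(S)_m$ is a finitely generated $R$-module, and it is zero for $m\gg0$. This is Serre's finiteness theorem, see \cite[Theorem 16.1.5]{BS13}.
\item[(b)] If $R$ is local and $I\neq R$, then $S/IS=\gr_I R$ has dimension $\dim R$, see \cite[Theorem 15.7]{Mat86}.
\end{enumerate}

\section{The nonnegative part of the \v{C}ech complex}

Let $(R,\fm)$ be a Noetherian local ring of dimension $n$, and let $I=(f_1,\dots,f_r)$ have positive height. Keep the notation $S$, $\fn$, $Y$ and $\nu$ of the introduction. We have
\begin{equation}\label{eq.Dim}
\dim S_\fn\geq n+1.
\end{equation}
To see this, take a chain of primes $\fp_0\subsetneq\dots\subsetneq\fp_n=\fm$ in $R$. Since $I\not\subseteq\fp_0$, it gives the chain of primes $\fp_0R[t]\cap S\subsetneq\fp_0+S_+\subsetneq\dots\subsetneq\fp_n+S_+=\fn$ in $S$.

Consider the extended \v{C}ech complex
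\[
C=\Big(S\to\bigoplus_i S_{f_it}\to\bigoplus_{i<k}S_{f_if_kt^2}\to\cdots\Big),
\]
with $S$ in cohomological degree $0$. It is a bounded complex of graded $S$-modules. Using the internal grading, set
\[
K=C_0,\qquad L=\bigoplus_{m\geq0}C_m .
\]
Since $S$ has no elements of negative degree, $L$ is a complex of $S$-modules, and $K$ is a subcomplex of $R$-modules. Projection onto the first term gives chain maps $L\to S$ and $K\to R$. The remaining terms of $K$ form the \v{C}ech complex of $\cO_Y$ for the affine cover by the sets $D_+(f_it)$. So there is an exact triangle
\begin{equation}\label{eq.Triangle}
K\to R\to\RG(Y,\cO_Y)\xrightarrow{+1}
\end{equation}
whose second arrow is the natural map.

\begin{lemma}\label{lem.Dimension}
For every $j$, the $S$-module $H^j(L)$ is finitely generated of dimension at most $n-j$.
\end{lemma}

\begin{proof}
By \S\ref{subsec.Graded}(a), the module $H^j(L)=H^j_{S_+}(S)_{\geq0}$ is finitely generated over $R$ and killed by a power of $S_+$. Its dimension over $S$ therefore equals its dimension over $R$. Since $\dim R/\fq\leq n-\dim R_\fq$ for every prime $\fq$ of $R$, it is enough to show that $H^j(L)_\fq=0$ when $j>\dim R_\fq$. The construction of $L$ commutes with localizing $R$, so we replace $R$ by $R_\fq$ and show that $H^j(L)=0$ for $j>\dim R$.

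If $I=R$, then $S=R[t]$. Its only local cohomology along $S_+$ is $R[t,t^{-1}]/R[t]$, which lives in negative degrees, so $L$ is acyclic.

If $I\subseteq\fm$, then $\ell:=\dim S/\fm S\leq\dim R$ by \S\ref{subsec.Graded}(b). Lift a homogeneous system of parameters of $S/\fm S$ to homogeneous elements $y_1,\dots,y_\ell\in S_+$. By Nakayama's lemma, $S_m\subseteq(y_1,\dots,y_\ell)$ for $m\gg0$. Thus the $y_i$ generate $S_+$ up to radical, and $H^j_{S_+}(S)=0$ for $j>\ell$.
\end{proof}

\begin{theorem}\label{thm.Main}
If $B_S$ is a weakly balanced big Cohen-Macaulay $S_\fn$-module, then every $R$-linear map $\phi:R\to B_S$ factors in $D(R)$ as
\[
R\to\RG(Y,\cO_Y)\to B_S.
\]
Consequently, for any $R$-module $B_R$ and any commutative square \eqref{eq.Square}, the map $R\to B_R$ factors through $R\to\RG(Y,\cO_Y)$.
\end{theorem}

\begin{proof}
By \eqref{eq.Dim} and Lemma \ref{lem.Dimension}, we have $\dim S_\fn-\dim H^j(L_\fn)>j$. Lemma \ref{lem.Rees} then gives
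\[
\Hom_{D(S_\fn)}\big(H^j(L_\fn)[-j],B_S\big)=\Ext^j_{S_\fn}\big(H^j(L_\fn),B_S\big)=0\qquad\text{for all }j.
\]
The truncation triangles $\tau_{\leq j-1}L_\fn\to\tau_{\leq j}L_\fn\to H^j(L_\fn)[-j]\xrightarrow{+1}$ build the bounded complex $L_\fn$ from these objects in finitely many steps. Hence
\begin{equation}\label{eq.Vanishing}
\Hom_{D(S_\fn)}(L_\fn,B_S)=0.
\end{equation}
Extend $\phi$ to the $S_\fn$-linear map $\psi:S_\fn\to B_S$, $s\mapsto s\,\phi(1)$. The diagram of chain maps
\[
\xymatrix{
K\ar[r]\ar[d] & L_\fn\ar[d] & \\
R\ar[r] & S_\fn\ar[r]^{\psi} & B_S
}
\]
commutes, and its bottom row is $\phi$. By \eqref{eq.Vanishing}, the composite $L_\fn\to B_S$ is zero in $D(S_\fn)$, and hence in $D(R)$. So $K\to R\xrightarrow{\phi}B_S$ is zero, and \eqref{eq.Triangle} gives the factorization.

For the last assertion, $\nu$ restricts to the identity on $R$. Thus $R\to B_R$ is the composite of the $R$-linear maps $R\to S_\fn\to B_S\to B_R$, and the first assertion applies to $R\to B_S$.
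\end{proof}

\begin{remark}
The same count over $R$ fails by exactly one. The bound $\dim H^j(K)\leq n-j$ provides only $j$ parameters of $R$ that kill $H^j(K)$, which is not enough to make $\Ext^j_R(H^j(K),B_R)$ vanish when $B_R$ is big Cohen-Macaulay. The Rees algebra provides the missing parameter. We use $L$ because $K$ is not stable under multiplication by $S$, while the cohomology of all of $C$ is too large: already for $I=R$, the module $H^1(C)$ has dimension $n$.
\end{remark}

We finish with arbitrary proper birational maps, over a base that need not be local. Here \emph{birational} means an isomorphism over a dense open set whose preimage is dense.

\begin{corollary}\label{cor.Birational}
Let $R$ be a Noetherian ring and $B_R$ an $R$-algebra. Assume that for every ideal $I$ of positive height, with Rees algebra $S=R[It]$, there are an $S$-algebra $B_S$ and a ring map $B_S\to B_R$ compatible with the projection $S\to R$, such that $(B_S)_Q$ is weakly balanced big Cohen-Macaulay over $S_Q$ for every maximal ideal $Q\supseteq S_+$. Then $R\to B_R$ factors in $D(R)$ through $R\to\RG(Y,\cO_Y)$ for every proper birational map $Y\to\Spec R$.
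\end{corollary}

\begin{proof}
Let $U\subseteq\Spec R$ be a dense open set over which the map is an isomorphism. By Raynaud--Gruson \cite[Tag 081T]{Stacks}, there is an ideal $I$ with $V(I)\cap U=\emptyset$ whose blowup $Y'$ admits an $R$-morphism to $Y$. This $I$ has positive height because $U$ is dense. As $R\to\RG(Y',\cO_{Y'})$ factors through $\RG(Y,\cO_Y)$, we may assume $Y=Y'$.

The fiber $K$ of $R\to\RG(Y,\cO_Y)$ has bounded, finitely generated cohomology, so $\Hom_{D(R)}(K,B_R)$ commutes with localization. It therefore suffices to show that $K_\fm\to(B_R)_\fm$ is zero for each maximal ideal $\fm$ of $R$. With $Q=\fm+S_+$, the map $(B_S)_Q\to(B_R)_\fm$ gives a square \eqref{eq.Square} for $R_\fm$ and $IR_\fm$. Now apply Theorem \ref{thm.Main}.
\end{proof}

\begin{remark}
This contains the corollary on weak CM-assignments in \cite[Section 3]{Sch26}. There $R$ is reduced, universally catenary and locally equidimensional, and then so is $S$, by the dimension formula. The assignment provides $B_S\to B_R$ with $H^i_Q((B_S)_Q)=0$ for all primes $Q$ of $S$ and all $i<\dim S_Q$. Over a catenary, locally equidimensional Noetherian ring, this vanishing implies that each $(B_S)_Q$ is weakly balanced big Cohen-Macaulay \cite[Corollary 2.8]{Bha20}.
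\end{remark}

Schwede also asks whether the factorization can be made through maps of derived commutative algebras. Our argument produces only maps in $D(R)$ and does not answer that question.

\end{document}
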